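# Spin models and rank growth without positivity: classification and exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a multiplicative complex graph parameter has exponentially bounded vertex-connection rank if and only if it is the partition function of a spin model over a finite-dimensional supercommutative Frobenius algebra. The base of the exponential growth is the least dimension of such a model. A single rank inequality already forces a model to exist, and for every $k$ we determine the exact threshold for the $k$-th connection matrix. For the larger matrices in Schrijver's characterization of ordinary spin models, the exact threshold is the Bell number.

## 1. Introduction

Graphs are finite and undirected and may have parallel edges. Loops may be allowed throughout or forbidden throughout; Theorems 1 and 2 hold under either convention. A *graph parameter* is a complex-valued isomorphism invariant $f$. It is *multiplicative* if $f(\emptyset)=1$ and $f(G\sqcup H)=f(G)f(H)$.

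A *$k$-marked graph* is a graph $G$ with a map $[k]\to V(G)$. It is *$k$-labelled* if this map is injective. The product $GH$ is obtained from the disjoint union by identifying equally marked vertices. Let $C_{f,k}$ be the matrix $(f(GH))$ indexed by $k$-marked graphs. The usual *vertex-connection matrix* $M_{f,k}$ is its submatrix indexed by $k$-labelled graphs. Put
$$r(k)=\operatorname{rank}M_{f,k}\in\{0,1,2,\dots,\infty\}.$$
Multiplicativity is equivalent to $f(\emptyset)=1$ and $r(0)=1$.

For $\alpha\in\mathbb C^n$ and a symmetric matrix $A\in\mathbb C^{n\times n}$, the associated *weighted homomorphism function* is
$$p_{\alpha,A}(G)=\sum_{\kappa:V(G)\to[n]}\ \prod_{v\in V(G)}\alpha_{\kappa(v)}\prod_{uv\in E(G)}A_{\kappa(u),\kappa(v)}.$$
We write $p_A$ when all $\alpha_i=1$.

### Previous results

* Schrijver [9] proved that a multiplicative $f$ is of the form $p_A$ if and only if $\operatorname{rank}C_{f,k}\le c^k$ for some $c$ and all $k$. He noted that $\log\operatorname{rank}C_{f,k}=o(k\log k)$ suffices.
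* Freedman, Lovász and Schrijver [4] characterized the functions $p_{\alpha,A}$ on loopless graphs, with $\alpha$ positive and $A$ real. Their conditions are $r(k)\le c^k$ and positive semidefiniteness of every $M_{f,k}$.
* Cai and Govorov [2] characterized the functions $p_{\alpha,A}$ on loopless graphs over any field. They need no positivity, but assume exponential bounds on the symmetric ranks of higher-order connection *tensors*.
* For gluing along *edges*, Whistler [12] proved the conjecture of Regts and Sevenster [8] that exponentially bounded rank characterizes mixed partition functions. He also showed that the growth base is the least number of colours. This extends Schrijver's edge-colouring theorem [10].

These results do not determine which parameters satisfy $r(k)\le c^k$. That class is larger than the class of weighted homomorphism functions. For example, the number of perfect matchings has $r(k)=2^k$ [4], but is not of the form $p_{\alpha,A}$ even with complex weights [2]. We determine the class, and the exact minimum of $r(k)$ outside it.

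### New results

Tensor products of super vector spaces carry the usual sign rule. Dimension always means total dimension.

**Definition.** A *Frobenius spin model* $(R,\varepsilon,A,L)$ consists of:

* a finite-dimensional unital supercommutative $\mathbb C$-algebra $R$, possibly zero;
* an even linear map $\varepsilon:R\to\mathbb C$ such that the form $\varepsilon(xy)$ is nondegenerate;
* an even element $A\in R\otimes R$ invariant under the flip;
* an even element $L\in R$, omitted if loops are forbidden.

Its *dimension* is $\dim R$. Its *partition function* is
$$Z(G)=\varepsilon^{\otimes V(G)}\Big(\prod_{\text{non-loop edges }uv}A_{uv}\prod_{\text{loops }vv}L_v\Big).$$
The product is taken in $R^{\otimes V(G)}$, and the subscripts indicate the tensor factors in which $A$ and $L$ are placed. All factors are even, so their order is irrelevant. We say that $f$ *has a model* if $f=Z$ for some Frobenius spin model.

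The case $R=\mathbb C^n$ gives weighted homomorphism functions. Taking $R=\mathbb C[x]/(x^2)$, $\varepsilon(a+bx)=b$, $A=1\otimes1+x\otimes x$ and $L=1$ counts perfect matchings.

Odd elements cannot be avoided. Take the exterior algebra on $\bar\theta,\theta$, let $\varepsilon$ extract the coefficient of $\bar\theta\theta$, and put $A_{12}=\exp(\bar\theta_1\theta_2+\bar\theta_2\theta_1)$. On loopless graphs, $Z$ is the determinant of the adjacency matrix. Its value on the $n$-cycle, $n\ge3$, is $i^n+(-i)^n-2(-1)^n$. This sequence is not of the form $\operatorname{tr}(N^n)$ for a matrix $N$, as it would be for a purely even model.

Define $B_0=D_0=1$, $D_1=2$, and
$$B_{k+1}=\sum_{j=0}^k\binom kjB_j,\qquad D_{k+1}=2D_k+kD_{k-1},\qquad T_k=\min(B_k,D_k).$$
Thus $B_k$ is the Bell number, and $D_k$ counts partial matchings of $[k]$ whose unmatched points are 2-coloured. We have $\log T_k\sim\frac12k\log k$.

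| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|
| $B_k$ | 1 | 2 | 5 | 15 | 52 | 203 | 115975 | 678570 | 4213597 |
| $D_k$ | 2 | 5 | 14 | 43 | 142 | 499 | 123109 | 538078 | 2430355 |

**Theorem 1.** *For a multiplicative graph parameter $f$, the following are equivalent.*

1. *$f$ is the partition function of a Frobenius spin model.*
2. *There is a constant $c$ such that $r(k)\le c^k$ for all $k$.*
3. *$r(k)<T_k$ for at least one $k\ge1$.*

*If these hold, then $\lim_k r(k)^{1/k}$ exists and equals the least dimension $d$ of a model of $f$, and $r(k)\le d^k$ for all $k$.*

The threshold $T_k$ is optimal for every $k$, by the next theorem.

**Theorem 2.** *Let $f$ be multiplicative and have no model. Then $r(1)\ge1$ and*
$$r(k+1)\ge r(1)\,r(k)+k\,r(k-1)\qquad(k\ge1).\tag{1}$$
*If $r(1)=1$, then also*
$$r(k+1)\ge\sum_{j=0}^k\binom kj r(j)\qquad(k\ge0).\tag{2}$$
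*Hence $r(k)\ge B_k$ for all $k$ if $r(1)=1$, and $r(k)\ge D_k$ for all $k$ if $r(1)\ge2$. Each of these two bounds is attained, for all $k$ simultaneously, by a multiplicative parameter with no model.*

We also find the exact threshold in the original setting of [9].

**Theorem 3.** *Allow loops. A multiplicative parameter $f$ is of the form $p_A$ if and only if $\operatorname{rank}C_{f,k}<B_k$ for at least one $k\ge1$. The threshold $B_k$ is optimal for every $k$.*

Finally, Theorem 1 gives characterizations of weighted homomorphism functions that use neither positivity nor tensor rank. Below, $Q_2$ is the algebra of 2-labelled graphs modulo the kernel of $M_{f,2}$.

**Corollary 4.** *Let $f$ be a multiplicative parameter of loopless graphs.*

*(a) $f=p_{\alpha,A}$ for some complex $\alpha,A$ if and only if $r(k)<T_k$ for some $k$ and $Q_2$ has no nonzero nilpotent element.*

*(b) Suppose $f(G)$ depends only on the simple graph underlying $G$. Then $f=p_{\alpha,A}$, with $\alpha$ complex and $A$ a $0/1$ matrix, if and only if $r(k)<T_k$ for some $k$.*

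### Method and credit

We use the graph algebras of [4]. The passage from a category of graph fragments to a model, through semisimplicity and Deligne's theorem [3], follows Whistler [12], as does the idea of bounding the dimension by symmetric-group actions. The argument that nilpotents have trace zero goes back to Schrijver [9, 10].

Two further problems have to be solved.

First, labelled graphs under vertex gluing have no identity morphism. For edge gluing the identity is a bare edge, and for marked graphs it is a vertex with two marks. In Section 3 we construct one from the rank hypothesis. It is a *contractor* in the sense of Lovász and Szegedy [7].

Second, exact thresholds require more than factorial lower bounds. In Section 4 we prove (1) and (2) by commutative algebra. Two lemmas there are versions of results of Snowden [11] on twisted commutative algebras, and we include proofs of both.

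## 2. Graph algebras

From now on $f$ is multiplicative. For a finite set $S$, let $Q_S$ be the vector space with basis the $S$-labelled graphs, modulo the radical of the bilinear form $\langle G,H\rangle=f(GH)$. Write $Q_k=Q_{[k]}$, so that $\dim Q_k=r(k)$. By multiplicativity $Q_\emptyset=\mathbb C$, and the class of an unlabelled graph $G$ is $f(G)$.

Three operations descend to these quotients:

* renaming labels bijectively;
* the gluing product $Q_S\times Q_T\to Q_{S\cup T}$;
* erasing a label $i$, written $\int_i:Q_S\to Q_{S\setminus\{i\}}$.

Indeed, apply one of these operations to an $S$-labelled graph $G$ and glue the result to a test graph. The outcome is $GH$ for an $S$-labelled graph $H$ that does not depend on $G$. So each operation preserves the radicals.

We display labels as arguments. For example, $x(i,j)$ is $x\in Q_2$ with its labels renamed to the *distinct* labels $i,j$. We have $\int_i xy=x\int_i y$ when $i$ is not a label of $x$. Each $Q_S$ is a commutative unital algebra with nondegenerate form $\langle x,y\rangle=\int_Sxy$.

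**Lemma 5.** *The product map $Q_S\otimes Q_T\to Q_{S\cup T}$ is injective in each of the following cases:*

*(a) $S\cap T=\emptyset$;*

*(b) $S\cap T=\{0\}$ and $r(1)=1$.*

*Proof.* In case (a), $\langle xy,x'y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$. The tensor product of two nondegenerate forms is nondegenerate, so the map is injective.

In case (b), $Q_{\{0\}}=\mathbb C\cdot1$, and $\gamma=\langle1,1\rangle\ne0$. Hence $\int_{S\setminus\{0\}}xx'=\gamma^{-1}\langle x,x'\rangle\cdot1$, and similarly for $T$. This gives $\langle xy,x'y'\rangle=\gamma^{-1}\langle x,x'\rangle\langle y,y'\rangle$, and the same argument applies. ∎

In particular $r(k+l)\ge r(k)r(l)$. If $r(1)=0$, then $f$ vanishes on all nonempty graphs and has the model $R=0$.

**Lemma 6.** *The partition function of a model of dimension $d$ is multiplicative and satisfies $r(k)\le d^k$.*

*Proof.* For a $k$-labelled graph $G$, apply $\varepsilon$ only at the unlabelled vertices in the definition of $Z(G)$. This gives an even element $Z_k(G)\in R^{\otimes k}$, and $Z(GH)=\varepsilon^{\otimes k}(Z_k(G)Z_k(H))$. So the connection matrix factors through $R^{\otimes k}$. The case $k=0$ gives multiplicativity. ∎

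## 3. Constructing a model

For $q\in Q_2$ and $\sigma\in S_n$, put
$$q^\sigma=\prod_{i=1}^n q(\sigma(i),n+i)\in Q_{2n}.$$
Call $q$ *Schur-finite* if, for some $n\ge1$, the $n!$ elements $q^\sigma$ are linearly dependent.

**Proposition 7.** *Suppose $r(2)<\infty$ and every element of $Q_2$ is Schur-finite. Then $\lim_k r(k)^{1/k}$ exists, and $f$ has a model of that dimension.*

We use the following published results.

* **Hook theorem** (Berele and Regev [1]). The irreducible $S_n$-modules occurring in $(\mathbb C^{p|p})^{\otimes n}$ are those indexed by the partitions $\nu$ with $\nu_{p+1}\le p$.
* **Semisimplicity criterion** (Jannsen [5, Lemma 2]). An additive, idempotent-complete $\mathbb C$-linear category whose endomorphism algebras are all finite-dimensional and semisimple is semisimple abelian.
* **Deligne's theorem** ([3, Proposition 0.5 and Théorème 0.6]). Let $\mathcal T$ be an essentially small rigid abelian $\mathbb C$-linear symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. Suppose it is tensor-generated by an object that is killed by some Schur functor. Then $\mathcal T$ has a faithful $\mathbb C$-linear symmetric monoidal functor to finite-dimensional super vector spaces.

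Let $Q(a,b)$ be a copy of $Q_{a+b}$ in which the first $b$ labels are outputs and the last $a$ are inputs. Write its elements as $x(\mathbf j;\mathbf i)$. For compatible tuples of labels, define
$$(x\circ y)(\mathbf l;\mathbf i)=\int_{\mathbf j}x(\mathbf l;\mathbf j)\,y(\mathbf j;\mathbf i),\qquad 
\tau(x,y)=\int_{\mathbf i,\mathbf j}x(\mathbf j;\mathbf i)\,y(\mathbf i;\mathbf j).$$
Let $\otimes$ denote disjoint union. Composition is associative and satisfies the interchange law with $\otimes$. The pairing $\tau:Q(a,b)\times Q(b,a)\to\mathbb C$ is nondegenerate, and
$$\tau(x,y)=\tau(y,x),\qquad \tau(x\circ y,z)=\tau(x,y\circ z).\tag{3}$$

We prove Proposition 7 in seven steps.

### Step 1. The algebra $(Q_2,\circ)$ has an identity

Suppose this algebra has a nonzero nilpotent ideal. The last nonzero power $J$ of that ideal satisfies $J\circ J=0$. Choose $x\in J$ and $y\in Q_2$ with $\tau(x,y)=1$. Then $x\circ y\circ x=0$.

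For $\sigma,\pi\in S_n$, the expression $\tau(x^\sigma,y^{\pi^{-1}})$ factors over the cycles of $\sigma\pi^{-1}$. A fixed point contributes $\tau(x,y)=1$. A cycle of length $l\ge2$ contributes $\tau(x\circ y\circ\dots\circ x,\,y)$ with $l$ copies of $x$, which is zero. Thus
$$\tau(x^\sigma,y^{\pi^{-1}})=\delta_{\sigma,\pi}$$
for every $n$. This contradicts the Schur-finiteness of $x$.

By Wedderburn's theorem, a finite-dimensional algebra with no nonzero nilpotent ideal has an identity. Call it $e$. Exchanging the two labels is an anti-automorphism, so $e(1,2)=e(2,1)$.

### Step 2. A category

For $i\in S$, define an operator $E_i$ on $Q_S$ by
$$(E_ix)(\dots,i,\dots)=\int_j e(i,j)\,x(\dots,j,\dots),$$
where $j$ is a new label. The $E_i$ are commuting self-adjoint idempotents. We do not yet know that they are the identity when $|S|>2$.

Define a category $\mathcal C$ with objects $X^{\otimes a}$, $a\ge0$, and morphism spaces
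$$\mathcal C(a,b)=e^{\otimes b}\circ Q(a,b)\circ e^{\otimes a}.$$
This is the subspace of $Q_{a+b}$ fixed by all $E_i$.

The identity of $X^{\otimes a}$ is $e^{\otimes a}$. Composition with $e^\sigma$ permutes labels, so these elements make $\mathcal C$ symmetric monoidal. The element $e$, read in $\mathcal C(2,0)$ and $\mathcal C(0,2)$, gives an evaluation and a coevaluation for $X$; the duality identities are $e\circ e=e$. Hence $\mathcal C$ is rigid, with $\operatorname{End}(\mathbf 1)=\mathbb C$.

The categorical trace on $\mathcal C(a,a)$ is $\operatorname{tr}x=\tau(x,e^{\otimes a})$. So $\operatorname{tr}(x\circ y)=\tau(x,y)$ for morphisms of $\mathcal C$. This pairing between $\mathcal C(a,b)$ and $\mathcal C(b,a)$ is nondegenerate, because $\prod_iE_i$ is a self-adjoint projection.

### Step 3. In $\mathcal C$, morphism spaces are finite-dimensional and nilpotents have trace zero

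Let $\rho_n:\mathbb CS_n\to\operatorname{End}(X^{\otimes n})$ be the homomorphism $\sigma\mapsto e^\sigma$. Since $e$ is Schur-finite, some $\rho_p$ kills the block of a partition $\lambda$ of $p$. Equivalently, the Schur functor of $\lambda$ kills $X$.

By the branching rule, $\rho_n$ kills the block of every partition containing $\lambda$. In particular it kills the block of every $\nu$ with $\nu_{p+1}>p$. The hook theorem gives
$$\dim\operatorname{im}\rho_n\le(2p)^{2n}.$$
Fix $Y=X^{\otimes a}$ and choose $n$ with $n!>(2p)^{2an}$. Then
$$\text{the } n!\text{ permutations of the factors of }Y^{\otimes n}\text{ are linearly dependent.}\tag{4}$$

Suppose $\dim\operatorname{Hom}(\mathbf 1,Y)\ge n$. By nondegeneracy there are $x_i:\mathbf 1\to Y$ and $y_j:Y\to\mathbf 1$, for $i,j\in[n]$, with $y_j\circ x_i=\delta_{ij}$. The permuted products $x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$ are then linearly independent, contrary to (4). So $\mathcal C(0,a)$ is finite-dimensional for every $a$, and hence so is every $\mathcal C(a,b)\cong\mathcal C(0,a+b)$.

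Next suppose $x\in\operatorname{End}(Y)$ is nilpotent with $\operatorname{tr}x\ne0$. Replace $x$ by its last power with nonzero trace, and rescale. Then $\operatorname{tr}x=1$ and $\operatorname{tr}(x^l)=0$ for $l\ge2$. Factoring over cycles gives
$$\operatorname{tr}(\pi^{-1}\circ\sigma\circ x^{\otimes n})=\delta_{\sigma,\pi},$$
again contrary to (4).

### Step 4. Every $E_i$ is the identity

Define $\mu\in Q(2,1)$ by
$$\mu(0;1,2)=e(0,1)\,e(0,2),$$
and put $w=\mu-e\circ\mu$. Then $e\circ w=0$ and $w\circ e^{\otimes2}=w$. We first show that $w=0$.

Let $z\in Q(1,2)$ and put $z'=e^{\otimes2}\circ z$. The element $w\circ z'$ lies in $Q_2$, where $e$ is the identity. Therefore
$$w\circ z'=e\circ w\circ z'=0.$$
The opposite composite $z'\circ w$ lies in $\mathcal C(2,2)$, and its square is zero. By Step 3 and (3),
$$0=\operatorname{tr}(z'\circ w)=\tau(z',w)=\tau(w\circ e^{\otimes2},z)=\tau(w,z).$$
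Since $z$ was arbitrary, $w=0$. That is, $E_0\mu=\mu$.

Call an element having the label $0$ *good* if it is fixed by $E_0$. If $x$ and $y$ are good, and $1,2$ denote new labels, then
$$xy=(E_0x)(E_0y)=\int_{1,2}\mu(0;1,2)\,x(1,\dots)\,y(2,\dots).$$
So $xy$ is good. Goodness is also preserved by multiplying by an element without the label $0$, and by erasing labels other than $0$.

Every element of $Q_{\{0,i\}}$ is good, by Step 1. Every $u\in Q_{\{0\}}$ is good too: the element $u(0)u(i)$ is good, and Lemma 5(a) then gives $E_0u=u$.

A graph with all vertices labelled is the product of its vertices, loops and edges. Every labelled graph arises from such a graph by erasing labels. Hence every graph having the label $0$ is good. We conclude that
$$\mathcal C(a,b)=Q(a,b),\qquad \int_j e(i,j)\,x(j,\dots)=x(i,\dots)\tag{5}$$
whenever $i$ is not a label of $x(j,\dots)$.

### Step 5. A functor to super vector spaces

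Let $\mathcal T$ be obtained from $\mathcal C$ by adjoining finite direct sums and then images of idempotents.

Let $Y=\bigoplus_iX^{\otimes a_i}$. The algebra $\operatorname{End}(Y)$ is finite-dimensional and has a nondegenerate trace form. If $x$ lies in its radical, then each diagonal block of $x$ is nilpotent, so $\operatorname{tr}x=0$ by Step 3. The radical is an ideal, so nondegeneracy forces it to be zero.

Thus $\operatorname{End}(Y)$ is semisimple, and so is $h\operatorname{End}(Y)h$ for every idempotent $h$. By the semisimplicity criterion, $\mathcal T$ is abelian. It is rigid and generated by $X$, which is killed by a Schur functor. Deligne's theorem gives a faithful symmetric monoidal functor $\omega$ from $\mathcal T$ to finite-dimensional super vector spaces. Put $R=\omega(X)$.

### Step 6. The model

Let $\eta\in Q(0,1)$ and $\eta'\in Q(1,0)$ be the single labelled vertex.

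By (5), both $\mu\circ(\mu\otimes e)$ and $\mu\circ(e\otimes\mu)$ equal $e(0,1)e(0,2)e(0,3)$. Also $\mu$ is symmetric in its inputs, and $\mu\circ(\eta\otimes e)=e$. So $\omega(\mu)$ and $\omega(\eta)$ make $R$ a unital supercommutative algebra.

Put $\varepsilon=\omega(\eta')$. We have
$$\eta'\circ\mu=\int_0e(0,1)e(0,2)=e(1,2),$$
which is the evaluation of $X$. So the form $\varepsilon(xy)$ is nondegenerate. Its copairing, the tensor inverse to the form, is $\omega(e)\in R\otimes R$.

Regard $Q_k$ as $\operatorname{Hom}(\mathbf 1,X^{\otimes k})$. Then $\omega$ injects $Q_k$ into the even part of $R^{\otimes k}$. By (5), for $x,y\in Q_k$,
$$xy=\int_{1',\dots,k',1'',\dots,k''}\ \prod_{i=1}^k\mu(i;i',i'')\;x(1',\dots,k')\,y(1'',\dots,k'').$$
The right side is the product of $x$ and $y$ in the algebra object $X^{\otimes k}$. Hence
$$\omega:Q_k\to R^{\otimes k}\ \text{ is an injective unital algebra homomorphism.}\tag{6}$$
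These maps respect permutations of labels. Adding an isolated labelled vertex corresponds to tensoring with $1\in R$, and erasing a label corresponds to applying $\varepsilon$.

Let $A$ be the image of the fully labelled edge, and let $L$ be the image of the labelled loop. The tensor $A$ is invariant under the flip. A fully labelled graph $G$ maps to $\prod A_{uv}\prod L_v$. Erasing all its labels gives $f(G)=Z(G)$.

### Step 7. The dimension

Put $d=\dim R$. Lemma 6 gives $r(k)\le d^k$, which settles the case $d=0$. Assume $d\ge1$.

Let the irreducible $S_n$-modules occurring in $R^{\otimes n}$ have dimensions $d_\nu$ and multiplicities $m_\nu$. The action of $\mathbb CS_n$ factors through $Q(n,n)$, so $\sum d_\nu^2\le r(2n)$.

The commutant of this action has dimension $\sum m_\nu^2$. It is the space of $S_n$-invariants in $\operatorname{End}(R)^{\otimes n}$. The group permutes the tensor products of homogeneous matrix units up to sign, with at most $(n+1)^{d^2}$ orbits. So $\sum m_\nu^2\le(n+1)^{d^2}$. By Cauchy–Schwarz,
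$$d^{2n}=\Big(\sum_\nu d_\nu m_\nu\Big)^2\le r(2n)\,(n+1)^{d^2}.$$
In particular $f$ is nonzero on some nonempty graph, so $r(1)\ge1$ and $r(2n+1)\ge r(2n)$. Hence $r(k)^{1/k}\to d$. This proves Proposition 7. ∎

## 4. The two recurrences

**Proposition 8.** *Suppose $r(1)<\infty$ and some $q\in Q_2$ is not Schur-finite. Then (1) holds. If $r(1)=1$, then (2) holds.*

### 4.1. Two supercommutative rings

Let $U$ be a super vector space with a basis of infinitely many even and infinitely many odd vectors. We call these basis vectors *variables*. Using coinvariants, put
$$\mathcal O=\bigoplus_{k\ge0}(Q_{[k]}\otimes U^{\otimes k})_{S_k},\qquad
\mathcal P=\bigoplus_{k\ge0}(Q_{\{0\}\cup[k]}\otimes U^{\otimes k})_{S_k}.$$
The spaces $Q_S$ are regarded as even. Write the class of $x\otimes v_1\otimes\dots\otimes v_k$ as $x[v_1,\dots,v_k]$ in $\mathcal O$, and as $x\{v_1,\dots,v_k\}$ in $\mathcal P$.

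To multiply two classes, shift the nonzero labels of the second factor past those of the first, take the gluing product, and concatenate the lists of vectors. Thus graphs are multiplied by disjoint union in $\mathcal O$, and by gluing at the vertex $0$ in $\mathcal P$. Both rings are supercommutative.

Adding an isolated vertex labelled $0$ makes $\mathcal P$ an $\mathcal O$-algebra. For an even variable $w$, assigning $w$ to the label $0$ defines an $\mathcal O$-linear map
$$\operatorname{ev}_w:\mathcal P\to\mathcal O,\qquad x\{v_1,\dots,v_k\}\mapsto x[w,v_1,\dots,v_k].$$

We need two facts. Both follow by decomposing $U^{\otimes k}$ into induced modules and using that coinvariants of finite groups are exact over $\mathbb C$.

**(F1)** Let $v_1,\dots,v_k$ be variables, possibly repeated. Then $x[v_1,\dots,v_k]=0$ if and only if $x$ becomes zero after symmetrizing over the positions of each even variable and antisymmetrizing over the positions of each odd variable. The same holds in $\mathcal P$. In particular, evaluation at distinct variables is injective.

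**(F2)** Let $U',U''$ be spanned by disjoint sets of variables. The part of $\mathcal O$ of degree $k$ in $U'$ and degree $l$ in $U''$, with no other variables, is
$$(Q_{k+l}\otimes U'^{\otimes k}\otimes U''^{\otimes l})_{S_k\times S_l}.$$
So, by Lemma 5(a), two nonzero elements of $\mathcal O$ in disjoint sets of variables have nonzero product. If $r(1)=1$, Lemma 5(b) gives the same conclusion in $\mathcal P$.

The next two lemmas are versions of results in [11, §§2–3].

**Lemma 9.** *An even element of $\mathcal O$ that is not nilpotent is not a zero divisor. If $r(1)=1$, the same holds in $\mathcal P$.*

*Proof.* Suppose $\alpha\beta=0$, with $\alpha$ even and $\beta\ne0$. For each variable $v$ occurring in $\alpha$ or $\beta$, choose a new variable $v^*$ of the same parity. Let $\partial$ be the even derivation that sends each such $v$ to $v^*$ and all other variables to zero.

We have $\alpha^{j+1}\partial^j\beta=0$ for all $j$. To pass from $j$ to $j+1$, apply $\partial$ and multiply by $\alpha$.

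Let $l$ be the top degree of $\beta$. Then $\partial^l\beta$ is $l!$ times the top-degree part of $\beta$, written in the new variables. It is nonzero and shares no variable with $\alpha$. By (F2), $\alpha^{l+1}=0$. ∎

It follows that the nilradical of the even part of $\mathcal O$ is a prime ideal. Let $K$ be the fraction field of the quotient by this ideal.

**Lemma 10.** *Suppose $r(1)=1$ and $0\ne b\in Q_{\{0\}\cup[k]}$. Then there are distinct variables $z_1,\dots,z_k$ such that $b\{z_1,\dots,z_k\}$ is even and not nilpotent.*

*Proof.* Using the labels $\{0\}\cup([n]\times[k])$, put
$$b_{n,0}=\prod_{i=1}^n b\big(0,(i,1),\dots,(i,k)\big).$$
This is nonzero by Lemma 5(b). The group $S_n^k$ acts, with its $j$-th factor permuting the labels $(1,j),\dots,(n,j)$. Let $c^+_{n,j}$ and $c^-_{n,j}$ be the symmetrizing and antisymmetrizing idempotents of that factor.

We choose signs $s_1,\dots,s_k$ successively so that
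$$b_{n,j}:=c^{s_1}_{n,1}\cdots c^{s_j}_{n,j}\,b_{n,0}\ne0\quad\text{for all }n\ge1.$$
Suppose $s_1,\dots,s_{j-1}$ have been chosen and neither sign works for $s_j$. Then for some $M,N$,
$$c^+_{M,j}\,b_{M,j-1}=0,\qquad c^-_{N,j}\,b_{N,j-1}=0.$$
Put $n=MN$. Let $I$ be the annihilator of $b_{n,j-1}$ in the group algebra of the $j$-th factor $S_n$.

The element $b_{n,j-1}$ is obtained from $b_{M,j-1}$ by multiplying by $n-M$ further copies of $b$ and applying operators from the first $j-1$ factors. These operations commute with $c^+_{M,j}$. So $c^+_{M,j}\in I$, and likewise $c^-_{N,j}\in I$.

The diagonal subgroup of $S_n^k$ fixes $b_{n,0}$, and hence fixes $b_{n,j-1}$. Thus the left ideal $I$ is invariant under conjugation, so it is two-sided.

Every partition of $MN$ has a row of length at least $M$ or a column of length at least $N$. By the branching rule, every irreducible $S_n$-module therefore contains the trivial module of $S_M$ or the sign module of $S_N$. So $I$ annihilates no irreducible module, and $I=\mathbb CS_n$. This contradicts $b_{n,j-1}\ne0$, so the signs can be chosen.

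Take $z_j$ even if $s_j=+$, and odd otherwise. By (F1), $b\{z_1,\dots,z_k\}^n\ne0$ for all $n$. This element has a definite parity, and odd elements square to zero. Hence it is even. ∎

### 4.2. Proof of (1)

Fix $q\in Q_2$ that is not Schur-finite. Let $u_1,\dots,u_s$ be a basis of $Q_1$, where $s=r(1)$.

**Lemma 11.** *Let $v_1,\dots,v_k$ be distinct even variables. Suppose $\alpha_a,\beta_i\in\mathcal O$ satisfy*
$$\sum_{a=1}^s\alpha_a\,u_a[w]+\sum_{i=1}^k\beta_i\,q[w,v_i]=0$$
*for every even variable $w$. Then all $\alpha_a$ and $\beta_i$ are zero.*

*Proof.* Extend the given variables to two disjoint infinite sequences $v_1,v_2,\dots$ and $w_1,w_2,\dots$ of distinct even variables. Let $U'$ be the span of the $w_j$, and $U''$ the span of the $v_i$.

For each $n$, the elements $q^\sigma$ span a copy of the $(S_n\times S_n)$-module $\mathbb CS_n$ in $Q_{2n}$. By (F2), the space
$$(\mathbb CS_n\otimes U'^{\otimes n}\otimes U''^{\otimes n})_{S_n\times S_n}=\operatorname{Sym}^n(U'\otimes U'')$$
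injects into $\mathcal O$. This says that the elements $q[w_j,v_i]$ are algebraically independent over $\mathbb C$. Similarly, the injections $Q_1^{\otimes n}\to Q_n$ show that the elements $u_a[w_j]$ are algebraically independent. A polynomial ring has no nonzero nilpotents, so each of the two families remains algebraically independent in $K$.

Consider column vectors over $K$ indexed by $j\ge1$. The $s$ columns $(u_a[w_j])_j$ are linearly independent. So are the infinitely many columns $(q[w_j,v_i])_j$. We can therefore choose $k$ columns of the second kind that, together with those of the first kind, are independent. Permuting the variables $v_i$ induces automorphisms of $\mathcal O$ and $K$, so the columns belonging to $v_1,\dots,v_k$ have this property.

Some $(s+k)\times(s+k)$ minor $\Delta\in\mathcal O$ of these columns is thus not nilpotent. All matrix entries are even, so Cramer's rule gives $\Delta\alpha_a=\Delta\beta_i=0$. Now apply Lemma 9. ∎

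Consider the linear map
$$Q_{[k]}^{\oplus s}\oplus\bigoplus_{i=1}^kQ_{[k]\setminus\{i\}}\longrightarrow Q_{\{0\}\cup[k]},\qquad
\big((x_a),(y_i)\big)\mapsto\sum_a u_a(0)\,x_a+\sum_i q(0,i)\,y_i.$$
Given an element of its kernel, assign distinct even variables $v_1,\dots,v_k$ to the labels $1,\dots,k$, and an arbitrary even variable $w$ to $0$. Lemma 11 and (F1) show that all $x_a$ and $y_i$ vanish. So the map is injective, and comparing dimensions proves (1).

### 4.3. Proof of (2)

Assume $r(1)=1$. For $S\subseteq[k]$, put
$$q_S=\prod_{i\in S}q(0,i)\in Q_{\{0\}\cup S},$$
where $q_\emptyset$ is the isolated vertex labelled $0$. It suffices to show that
$$\Phi_k:\bigoplus_{S\subseteq[k]}Q_{[k]\setminus S}\to Q_{\{0\}\cup[k]},\qquad (a_S)\mapsto\sum_Sa_Sq_S$$
is injective for every $k$. This is clear for $k=0$.

Assume $\Phi_k$ is injective, and suppose $(a_S)$ is a nonzero element of $\ker\Phi_{k+1}$. By Lemma 5(a), $a_S\ne0$ for some nonempty $S$. After permuting labels, we may assume $k+1\in S$. Then
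$$b=\sum_{S\subseteq[k]}a_{S\cup\{k+1\}}\,q_S$$
is nonzero, by the injectivity of $\Phi_k$. The relation becomes
$$b\cdot q(0,k+1)=-\sum_{S\subseteq[k]}a_S\,q_S.\tag{7}$$

Choose $z_1,\dots,z_k$ as in Lemma 10, and put $\beta=b\{z_1,\dots,z_k\}$. This element is even, and by Lemma 9 it is not a zero divisor in $\mathcal P$.

For a variable $v$, let $\xi(v)\in\mathcal P$ be the class of $q(0,1)\otimes v$. For $S\subseteq[k]$, put $\zeta_S=\prod_{i\in S}\xi(z_i)$, with the factors in increasing order. Take $n=2^k+1$ distinct even variables $v_1,\dots,v_n$. Evaluating (7) at $z_1,\dots,z_k,v_i$ gives
$$\beta\,\xi(v_i)=\sum_{S\subseteq[k]}\alpha_{iS}\,\zeta_S\qquad(i\in[n]),\tag{8}$$
where each $\alpha_{iS}\in\mathcal O$ has a definite parity.

The $\alpha_{iS}$ generate a unital subalgebra $\mathcal B$ of $\mathcal O$. It is a nonzero finitely generated supercommutative algebra, hence Noetherian. Over a nonzero Noetherian ring there is no injective module map $\mathcal B^n\to\mathcal B^{n-1}$; this is the strong rank condition [6, §1D]. So there are $\gamma_1,\dots,\gamma_n\in\mathcal B$, not all zero, such that
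$$\sum_i\gamma_i\alpha_{iS}=0\quad\text{for every }S\subseteq[k].$$

By (8), $\beta\sum_i\gamma_i\xi(v_i)=0$. Cancel $\beta$ and apply $\operatorname{ev}_w$. This gives
$$\sum_i\gamma_i\,q[w,v_i]=0$$
for every even variable $w$, contradicting Lemma 11. Hence $\Phi_{k+1}$ is injective. This proves (2) and Proposition 8. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 4

### Proof of Theorem 2

Since $f$ has no model, $r(1)\ge1$. If $r(2)=\infty$, then $r(k)=\infty$ for all $k\ge2$ by Lemma 5(a), and the inequalities hold trivially.

Otherwise $r(1)^2\le r(2)<\infty$. By Proposition 7, some element of $Q_2$ is not Schur-finite. Proposition 8 gives (1) and (2). The bounds by $B_k$ and $D_k$ follow by induction.

For sharpness, fix a transcendental number $t$, and let $c(G)$ be the number of components of $G$.

*The bound $B_k$.* Take $f(G)=t^{c(G)}$. Up to a nonzero scalar, a row or column of $M_{f,k}$ depends only on the partition of the labels into components. Hence $r(k)$ is the rank of the matrix
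$$\big(t^{|P\vee P'|}\big)_{P,P'}\tag{9}$$
indexed by the partitions of $[k]$. By [9, Proposition 1], this matrix is singular only for $t\in\{0,\dots,k-1\}$. So $r(k)=B_k$, and $f$ has no model by Lemma 6.

*The bound $D_k$.* Take $f(G)=t^{c(G)}$ if every vertex of $G$ has degree 2, and $f(G)=0$ otherwise. This parameter is multiplicative.

A labelled graph with a nonzero row is a disjoint union of cycles, isolated labelled vertices, and paths with labelled ends. Up to a scalar, its row depends only on the matching formed by the ends of the paths and on the degree, 0 or 2, of each other labelled vertex. Hence $r(k)\le D_k$. The isolated vertex and the triangle show that $r(1)=2$.

Consider the submatrix of $M_{f,2n}$ indexed by the perfect matchings of $[2n]$. Its diagonal entries are $t^n$, and its other entries are lower powers of $t$. It is therefore nonsingular, so $r(2n)\ge(2n-1)!!$. By Lemma 6, $f$ has no model. The lower bound already proved now gives $r(k)=D_k$ for all $k$. ∎

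### Proof of Theorem 1

Lemma 6 gives $1\Rightarrow2$. Since $T_{2n}\ge(2n-1)!!$, we have $2\Rightarrow3$. Theorem 2 gives $3\Rightarrow1$.

If the conditions hold, then $r(2)<\infty$ and $r(2n)<n!$ for large $n$. So every element of $Q_2$ is Schur-finite. Proposition 7 gives a model of dimension $d=\lim_k r(k)^{1/k}$. By Lemma 6, $r(k)\le d^k$ for all $k$, and no model has smaller dimension. ∎

### Proof of Corollary 4

Suppose $f=p_{\alpha,A}$ with $n$ states. We may delete the states of weight zero, so $f$ has a model on $\mathbb C^n$ and the rank condition holds. The map $Z_2$ from Lemma 6 is an algebra homomorphism whose kernel lies in the kernel of $M_{f,2}$. Hence $Q_2$ is a quotient of a unital subalgebra of $\mathbb C^n\otimes\mathbb C^n$. It is therefore a product of copies of $\mathbb C$. This proves necessity in both parts.

Conversely, suppose the rank condition holds, and take the model constructed in Section 3. Let $h_1,\dots,h_n$ be the primitive idempotents of the even part of $R$. Then $R=\prod_i h_iR$. Each $h_iR$ and each $h_iR\otimes h_jR$ is local, with a nilpotent maximal ideal of codimension one.

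(a) The copairing $\Gamma=\omega(e)$ decomposes as $\sum_i\Gamma_i$, with $0\ne\Gamma_i\in h_iR\otimes h_iR$. As in any supercommutative Frobenius algebra,
$$(x\otimes h_i)\Gamma_i=(h_i\otimes x)\Gamma_i\qquad(x\in h_iR).$$
If $Q_2$ has no nonzero nilpotent, then by (6) the minimal polynomial of $\Gamma$ has simple roots. So no $\Gamma_i$ is nilpotent, and each $\Gamma_i$ is invertible in its local algebra. Hence $x\otimes h_i=h_i\otimes x$ for all $x\in h_iR$, which forces $\dim h_iR=1$. Thus $R=\mathbb C^n$, and $f$ is a weighted homomorphism function.

(b) The single edge and the double edge are equal in $Q_2$. By (6), the edge tensor $A$ is idempotent. Its component in each local algebra $h_iR\otimes h_jR$ is therefore zero or the identity. So $A=\sum_{i,j}A'_{ij}\,h_i\otimes h_j$ for a symmetric $0/1$ matrix $A'$. Expanding $Z$ gives $f=p_{\alpha,A'}$, with $\alpha_i=\varepsilon(h_i)$. ∎

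## 6. Proof of Theorem 3

This proof is elementary and independent of Sections 3 and 4. It is built on the idempotents $b_n$ below, which also appear in [9].

If $f=p_A$ with $n$ states, then $\operatorname{rank}C_{f,k}\le n^k$ by [9]. This is less than $B_k$ for large $k$.

For the converse, define algebras $\mathcal A_S$ as in Section 2, using marked graphs in place of labelled graphs. Gluing, renaming and erasing marks are well defined for the same reason. We have $\dim\mathcal A_{[k]}=\operatorname{rank}C_{f,k}$.

Let $\delta_{ij}$ be a single vertex carrying the marks $i$ and $j$. Where needed, we add isolated vertices for the other marks. These elements are idempotents, and $\delta_{iv}\delta_{jv}=\delta_{ij}\delta_{iv}$. Put
$$b_n=\prod_{1\le i<j\le n}(1-\delta_{ij})\in\mathcal A_{[n]}.$$
For a partition $P$ of $[k]$, put
$$F_P=\prod_{\substack{i<j\\ \text{in the same class}}}\delta_{ij}\prod_{\substack{i<j\\ \text{in different classes}}}(1-\delta_{ij})\in\mathcal A_{[k]}.$$
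These are $B_k$ pairwise orthogonal idempotents. If $\operatorname{rank}C_{f,k}<B_k$, then some $F_P$ is zero. Erasing all but one mark in each class of $P$ gives $b_{|P|}=0$. Since $b_0=1\ne0$, there is an $n\ge0$ with $b_n\ne0$ and $b_{n+1}=0$.

Let $v$ be a new mark. For distinct $i,j\in[n]$ we have $b_n\delta_{iv}\delta_{jv}=0$. So the equation $b_{n+1}=0$ reads
$$b_n=b_n\sum_{i=1}^n\delta_{iv}\qquad\text{in }\mathcal A_{[n]\cup\{v\}}.\tag{10}$$

Given a graph $G$, give each vertex its own new mark. Multiply by $b_n$, apply (10) at every vertex of $G$, and erase the new marks. In $\mathcal A_{[n]}$ this gives
$$f(G)\,b_n=b_n\sum_{\kappa:V(G)\to[n]}\ \prod_{uv\in E(G)}g_{\kappa(u),\kappa(v)},\tag{11}$$
where $g_{ij}$ is an edge between the vertices marked $i$ and $j$, or a loop if $i=j$.

The unital algebra generated by $b_n$ and the $g_{ij}$ is commutative and finitely generated, and $b_n$ is a nonzero idempotent. By the Nullstellensatz, this algebra has a homomorphism $\varphi$ to $\mathbb C$ with $\varphi(b_n)=1$. Put $A_{ij}=\varphi(g_{ij})$. Applying $\varphi$ to (11) gives $f=p_A$.

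For optimality, take $f(G)=t^{|V(G)|}$ with $t$ transcendental. Up to a scalar, a row or column of $C_{f,k}$ depends only on the partition of the marks by vertices. So $C_{f,k}$ has the same rank as the matrix (9), namely $B_k$. But $f$ is not of the form $p_A$, because its value on a single vertex is not an integer. ∎

## References

1. A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, *Adv. Math.* 64 (1987), 118–175.
2. J.-Y. Cai and A. Govorov, Perfect matchings, rank of connection tensors and graph homomorphisms, arXiv:1909.03179. Preliminary version in SODA 2019.
3. P. Deligne, Catégories tensorielles, *Mosc. Math. J.* 2 (2002), 227–248.
4. M. Freedman, L. Lovász and A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, *J. Amer. Math. Soc.* 20 (2007), 37–51.
5. U. Jannsen, Motives, numerical equivalence, and semi-simplicity, *Invent. Math.* 107 (1992), 447–452.
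6. T. Y. Lam, *Lectures on Modules and Rings*, Springer, 1999.
7. L. Lovász and B. Szegedy, Contractors and connectors of graph algebras, *J. Graph Theory* 60 (2009), 11–30.
8. G. Regts and B. Sevenster, Mixed partition functions and exponentially bounded edge-connection rank, *Ann. Inst. Henri Poincaré D* 8 (2021), 179–200.
9. A. Schrijver, Characterizing partition functions of the spin model by rank growth, *Indag. Math.* 24 (2013), 1018–1023; arXiv:1209.5044.
10. A. Schrijver, Characterizing partition functions of the edge-coloring model by rank growth, *J. Combin. Theory Ser. A* 136 (2015), 164–173.
11. A. Snowden, The spectrum of a twisted commutative algebra, arXiv:2002.01152.
12. W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198 (2026).
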